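\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RePart}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Almost isoclinic flow in all dimensions]{Almost isoclinic Lagrangian mean curvature flow without pinching or asymptotic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
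\begin{abstract}
We show that every complete connected almost isoclinic Lagrangian in $\C^n$, $n\ge2$, whose isoclinicity function has a positive lower bound generates a unique proper mean curvature flow, which exists for all time and satisfies $|A|^2\le C/t$.
No pinching, symmetry, Maslov condition, curvature bound, or behavior at infinity is assumed.
This extends theorems of Lee and Wang, which require a special Lagrangian asymptotic cone and, in odd dimensions, either pinching or symmetry.
For an arbitrary regular asymptotic cone, we prove that the rescaled flow converges to a self-expander.
The proofs rest on a two-point inequality, which also shows that the Lagrangian is a properly embedded copy of $\R^n$.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper concerns the long-time behavior of almost isoclinic Lagrangians under mean curvature flow.
A Lagrangian plane in $\C^n$ is almost isoclinic if its characteristic angles $\theta_1,\dots,\theta_n$ differ from one another by less than $\pi/2$.
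Lee and Wang \cite{LW26a} introduced this condition together with the isoclinicity function $\Lambda=\prod_{j<k}\cos(\theta_j-\theta_k)$.
The common phase of the angles is not restricted, so an almost isoclinic submanifold may wind arbitrarily many times.
We prove that a positive lower bound for $\Lambda$ is nevertheless enough for the kind of theory that Ecker and Huisken \cite{EH89} developed for Lipschitz graphs of codimension one.

For entire Lagrangian graphs, long-time existence is known under various conditions on the Hessian of the potential; see \cite{CCH12,CCY13,TTW25} and \cite[Section~3.2]{LW26b}.
The closest work to ours is \cite[Theorems~1.1--1.3]{LW26b}, which treats non-graphical almost isoclinic Lagrangians with $\Lambda\ge c>0$ that are asymptotic to a regular special Lagrangian cone.
There, long-time existence and subsequential convergence of a rescaled flow to a plane are proved in three cases: $n$ is even; $n$ is odd, the Maslov class vanishes, and $\Lambda\ge1/2$; or the Lagrangian is $SO(n)$-symmetric.
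(The argument in the second case allows any $c>e^{-8/9}$.)
We remove the restrictions in all three cases, as well as the hypothesis at infinity.

Throughout, $n\ge2$, and submanifolds are smooth immersions of $n$-manifolds without boundary.
A mean curvature flow is a smooth family of immersions $F\colon M\times I\to\C^n$ with $\bd_tF=H$, and $M_t$ denotes its time slice.
The flow is \emph{proper in} an open set $\Omega\subseteq\C^n$ if $F^{-1}(K)\cap(M\times I')$ is compact for all compact $K\subset\Omega$ and $I'\subseteq I$.
It is \emph{proper} if this holds for $\Omega=\C^n$.

Our main theorem is the following.

\begin{thm}\label{thm:flow}
Let $n\ge2$ and let $F_0\colon M\to\C^n$ be a complete connected almost isoclinic Lagrangian with $\Lambda\ge c>0$.
Then there is a proper mean curvature flow $F\colon M\times[0,\infty)\to\C^n$ starting from $F_0$.
Each $M_t$ is an embedded almost isoclinic Lagrangian with $\Lambda\ge c$, and
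\begin{equation}\label{eq:decay}
|\n^kA|\le a_k\,t^{-(k+1)/2}\qquad(k\ge0,\ t>0),
\end{equation}
where $a_k$ depends only on $n$, $c$, and $k$.
Every proper mean curvature flow on $M\times[0,T]$ starting from $F_0$ coincides with $F$.
\end{thm}

The initial curvature may be unbounded, and a competing flow need not be Lagrangian or satisfy any curvature bound.
The second theorem describes the limit as $t\to\infty$.
Convergence of submanifolds in it is locally smooth and of multiplicity one.

\begin{thm}\label{thm:conv}
Let $M_t$ be the flow in Theorem~\ref{thm:flow}, and put $N_t=t^{-1/2}M_t$.
\begin{enumerate}
\item Suppose that $R^{-1}M$ converges locally in the Hausdorff sense to a closed set $\cC$ as $R\to\infty$.
Then every sequence $t_j\to\infty$ has a subsequence along which $N_t$ converges to an almost isoclinic self-expander at finite Hausdorff distance from $\cC$.
If $\cC$ is an $n$-plane, then $N_t\to\cC$.
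\item If $|F_0^\perp|\le C(1+|F_0|)^{\gamma-1}$ for some $\gamma<2$, then the whole family $N_t$ converges to a self-expander.
\item If $M$ is asymptotically conical with an arbitrary regular cone $\cC$, then the hypotheses of \textup{(1)} and \textup{(2)} hold.
If $\cC$ is also minimal, then it is a single Lagrangian plane and $N_t\to\cC$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:flow} and~\ref{thm:conv} contain the three main theorems of \cite{LW26b}.
They depend on a global property of almost isoclinic Lagrangians that does not involve the flow.
Let $Q(z)=z_1^2+\dots+z_n^2$.

\begin{thm}\label{thm:structure}
Let $F\colon M\to\C^n$ be a complete connected almost isoclinic Lagrangian with $\Lambda\ge c>0$.
There is $C_*=C_*(n,c)\ge1$ such that, for all $p,p'\in M$,
\begin{align}
|Q(F(p)-F(p'))|&\ge c\,|F(p)-F(p')|^2,\label{eq:two-point}\\
d_M(p,p')&\le C_*|F(p)-F(p')|.\label{eq:chord-arc}
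\end{align}
In particular, $F$ is a proper embedding.
Moreover, $M$ is diffeomorphic to $\R^n$.
\end{thm}

We also obtain a parabolic version of the Bernstein theorem of \cite{LW26a}.
It requires no bound on entropy or curvature.

\begin{thm}\label{thm:ancient}
A proper ancient mean curvature flow of connected almost isoclinic Lagrangians with $\Lambda\ge c>0$ is a static plane.
\end{thm}

The product of a grim reaper with $\R^{n-1}$ has $\Lambda>0$ and moves by translation.
Hence the decay \eqref{eq:decay} and Theorem~\ref{thm:ancient} both fail if one assumes only $\Lambda>0$.
We do not address existence under that weaker assumption, nor the uniqueness of the limit in Theorem~\ref{thm:conv}(1) for a general $\cC$.

The argument is the same in even and odd dimensions.
Tangent vectors of $M$ are never null for $Q$.
In Section~\ref{sec:global}, we study the intersections of $M$ with translates of the null cone and deduce that chords are never null either.
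In Section~\ref{sec:curv}, we blow down an ancient flow with respect to its intrinsic heat kernel, which needs no area bound.
The limit is a superposition of Gaussians on planes, and \eqref{eq:two-point} allows only one plane.
This yields Theorem~\ref{thm:ancient} and an interior curvature estimate.
Section~\ref{sec:exist} constructs the flow by adapting a scheme of Hochard \cite{H16} and Simon--Topping \cite{ST21} for Ricci flow, and proves uniqueness.
Section~\ref{sec:conv} proves convergence.

\section{\bf Preliminary}

\subsection{Almost isoclinic condition}

Every Lagrangian plane $L$ has an orthonormal basis $e^{i\theta_1}u_1,\dots,e^{i\theta_n}u_n$, where $u_1,\dots,u_n$ is an orthonormal basis of $\R^n$.
The numbers $e^{2i\theta_j}$ are determined by $L$ up to order.
We call $L$ \emph{almost isoclinic} if the angles can be chosen in an interval of length less than $\pi/2$, and for such a choice we put
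\[
\Lambda(L)=\prod_{j<k}\cos(\theta_j-\theta_k)\in(0,1].
\]
By \cite[Section~2.1]{LW26b}, this is the definition of \cite{LW26a} with the orientation forgotten.
The almost isoclinic planes form an open subset of the Lagrangian Grassmannian, on which $\Lambda$ is smooth.
The set $\cK_c$ of almost isoclinic planes with $\Lambda\ge c$ is compact, because $\cos(\theta_{\max}-\theta_{\min})\ge\Lambda$.

For $L\in\cK_c$, let $\zeta=e^{-i(\theta_{\max}+\theta_{\min})}$.
Then every $v=\sum v_je^{i\theta_j}u_j\in L$ satisfies
\begin{equation}\label{eq:tangent}
\RePart(\zeta Q(v))=\sum_jv_j^2\cos(2\theta_j-\theta_{\max}-\theta_{\min})\ge c|v|^2.
\end{equation}

\subsection{Asymptotically conical submanifolds}

A cone $\cC$ is \emph{regular} if its link is a smooth compact submanifold of the unit sphere.
As in \cite[Section~2.2]{LW26b}, we call $M$ \emph{asymptotically conical} with cone $\cC$ if, outside a compact subset, $M$ is the graph of a normal field $u$ over the exterior of a ball in $\cC$, where $|\n^ku|=O(|x|^{\gamma-1-k})$ for some $\gamma<2$ and all $k$.
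We do not require $\cC$ to be special Lagrangian.

\subsection{Evolution equation}

Along any mean curvature flow, the coordinate functions and $|F-x_0|^2+2nt$ solve the heat equation, and $\heat|A|^2\le C_n|A|^4$.
The Gauss map $G$ solves the harmonic map heat flow \cite{W03}.
Thus every smooth function $\Phi$ on the Grassmannian satisfies
\begin{equation}\label{eq:gauss}
|\n\Phi(G)|\le C_\Phi|A|,\qquad|\heat\Phi(G)|\le C_\Phi|A|^2.
\end{equation}
Along a Lagrangian flow, a local choice of Lagrangian angle satisfies $H=J\n\theta$ and $\heat\theta=0$.
The following pointwise inequality is proved in \cite[Section~2.3]{LW26b} from the Hessian formula of \cite{LW26a}.

\begin{prop}[Lee--Wang]\label{prop:evol}
Along a mean curvature flow of almost isoclinic Lagrangians,
\[
\heat\log\Lambda\ge\frac23|A|^2+\frac1{n^2}|\n\log\Lambda|^2.
\]
\end{prop}

We use two standard facts, valid in any codimension; see \cite{EH91,CY07,B11,Br15}.
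\begin{enumerate}
\item[(S1)] Suppose that a flow is proper in $B_r$ on $[0,T]$ and that $|A|\le K/r$ there.
Then $|\n^kA|\le C(n,k,K)\min\{r,\sqrt t\}^{-k-1}$ in $B_{r/2}$.
If the derivatives of $A$ are bounded initially in $B_r$, then they are bounded in $B_{r/2}$ up to $t=0$, in terms of $n$, $K$, $r$, and the initial bounds.
\item[(S2)] Suppose that a sequence of flows is proper in $B_{R_j}$ on $[-T_j,0]$, with $R_j,T_j\to\infty$, that $|A|\le2$ there, and that each flow has a base point at the origin at time $0$.
Then a subsequence converges smoothly, in the pointed sense of immersions, to an ancient flow with complete connected time slices.
\end{enumerate}

The first of the following maximum principles is a variant of \cite[Lemma~5.1]{TTW25}, which goes back to \cite{EH91}.

\begin{lemma}\label{lem:max}
Let $F$ be a mean curvature flow on $M\times[0,T]$.
\begin{enumerate}
\item If $F$ is almost isoclinic and proper in $B_R(x_0)$, and $\Lambda\ge c$ in that ball at $t=0$, then
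\[
\Lambda^{1/n^2}\ge c^{1/n^2}\left(1-\frac{|F-x_0|^2+2nt}{R^2}\right).
\]
\item If $F$ is proper, $\heat f\le0$, $f\le C(1+|F|^2)$, and $f(\cdot,0)\le0$, then $f\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:evol}, $\Lambda^{1/n^2}$ is a positive supersolution of the heat equation.
The right side in (1) is a solution.
Replace $R$ by $R'<R$, compare the two on the compact set $\{|F-x_0|\le R'\}$, and let $R'\to R$.
For (2), compare $f$ with the supersolution $\eps(1+|F|^2+(2n+4)t)^2$ and let $\eps\to0$.
\end{proof}

\section{\bf Global geometry}\label{sec:global}

\subsection{Intersections with null cones}

It is useful to allow perturbations of $Q$.
Let $q$ be a complex quadratic form on $\C^n$, and write $q(\cdot,\cdot)$ for its symmetric bilinear form.
A vector $w$ is \emph{null} if $q(w)=0$.
Fix $\kappa>0$, and let $\mathcal P$ be the compact set of real $n$-planes $L$ for which there is $\zeta\in\C$ with $|\zeta|=1$ and
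\[
\RePart(\zeta q(v))\ge\kappa|v|^2\qquad\text{for all }v\in L.
\]
In this subsection, $F\colon M\to\C^n$ is a complete connected immersion whose tangent planes belong to $\mathcal P$.
Constants $C$ depend only on $q$ and $\kappa$.

\begin{lemma}\label{lem:transverse}
The form $q$ is nondegenerate.
If $L\in\mathcal P$ and $w\ne0$ is null, then the real linear map $q(w,\cdot)\colon L\to\C$ is onto and has a right inverse of norm at most $C/|w|$.
\end{lemma}

\begin{proof}
The real form $g=\RePart(\zeta q)$ is positive definite on $L$ and negative definite on $iL$.
So it has signature $(n,n)$, the form $q$ is nondegenerate, and $g$ is negative definite on the $g$-orthogonal complement of $L$.
If $q(w,\cdot)$ is not onto, then $\RePart(\lambda q(w,v))=0$ for some $\lambda\ne0$ and all $v\in L$.
The nonzero vector $w'=\lambda\zeta^{-1}w$ is then $g$-orthogonal to $L$ and has $g(w')=0$, which is impossible.
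The bound follows from the compactness of $\mathcal P$ and of the set of null unit vectors.
\end{proof}

For $x\in\C^n$, define
\[
Z_x=\{p\in M:q(F(p)-x)=0\}.
\]
We now describe how to transport points of $Z_x$ when $x$ moves.
Let $x(\tau)$, $0\le\tau\le1$, be a piecewise linear path with $x(\tau)\notin F(M)$ for $\tau>0$.
Let $p\in Z_{x(0)}$ with $F(p)\ne x(0)$.
Consider the differential equation
\[
\dot p=v(p,\tau),\qquad p(0)=p,
\]
where $v$ is the solution of least norm in $T_pM$ of
\[
q(F(p)-x(\tau),dF(v))=q(F(p)-x(\tau),\dot x(\tau)).
\]
By Lemma~\ref{lem:transverse}, $v$ is defined, and smooth on each linear piece of the path, near every $(p,\tau)$ for which $F(p)-x(\tau)$ is nonzero and null.
At such points $|v|\le C|\dot x|$.
The quantity $q(F(p(\tau))-x(\tau))$ is constant along a solution, so $p(\tau)\in Z_{x(\tau)}$.
Since $M$ is complete and $x(\tau)\notin F(M)$ for $\tau>0$, the solution exists on all of $[0,1]$.
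It depends continuously on the data.
If $x(0)\notin F(M)$ as well, then transport along the reversed path retraces it.

\begin{lemma}\label{lem:transport}
Suppose that $p\in Z_y$, $F(p)\ne y$, and $x\notin F(M)$.
Then $Z_x\neq\emptyset$ and $d_M(p,Z_x)\le C|x-y|$.
\end{lemma}

\begin{proof}
We may assume $x\ne y$.
The points $e$ for which the half-open segment $(y,e]$ meets $F(M)$ lie in the image of the map $(p',\lambda)\mapsto y+\lambda(F(p')-y)$.
This image has measure zero because $n+1<2n$.
The same holds with $x$ in place of $y$.
Choose $e$ outside both sets and close to the midpoint of $x$ and $y$, and transport $p$ from $y$ to $e$ and then to $x$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:connected}
Let $n\ge3$ and $x\notin F(M)$.
Every path in $M$ with endpoints in $Z_x$ is homotopic, relative to its endpoints, to a path in $Z_x$.
In particular, $Z_x$ is connected.
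\end{lemma}

\begin{proof}
Let $\alpha\colon[0,1]\to M$ be such a path; we may take it to be smooth.
Since $q$ is nondegenerate and $n\ge3$, the nonzero null vectors form a connected manifold.
Choose a smooth path $w(s)$ in it from $x-F(\alpha(0))$ to $x-F(\alpha(1))$, and set $y(s)=F(\alpha(s))+w(s)$.
Then
\[
y(0)=y(1)=x,\qquad\alpha(s)\in Z_{y(s)},\qquad F(\alpha(s))\ne y(s).
\]
The map $(s,p,\lambda)\mapsto y(s)+\lambda(F(p)-y(s))$ has a domain of dimension $n+2<2n$, so we can choose $e\in\C^n$ outside its image.
Then none of the segments $(y(s),e]$ meets $F(M)$.
In particular, $[x,e]$ does not meet $F(M)$.

For each $s$, transport $\alpha(s)$ along $[y(s),e]$ and then along $[e,x]$.
This is a homotopy from $\alpha$ to a path in $Z_x$.
For $s=0$ and $s=1$, the second transport retraces the first.
Thus each endpoint returns to its original position along a null-homotopic loop, and the lemma follows.
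\end{proof}

\begin{prop}\label{prop:null}
The manifold $M$ is simply connected.
For distinct $p,p'\in M$,
\[
d_M(p,p')\le C|F(p)-F(p')|\qquad\text{and}\qquad q(F(p)-F(p'))\ne0.
\]
\end{prop}

\begin{proof}
If $n=2$, then $q=\ell_1\ell_2$ for two complex linear forms, and $|\ell_j(v)|\ge|v|/C$ on tangent vectors.
By completeness, each $\ell_j\circ F\colon M\to\C$ is a covering map.
It is therefore a diffeomorphism with $C$-Lipschitz inverse, which gives all the assertions.

Let $n\ge3$.
We claim that, for every $p\in M$ and every small $r>0$, there is a point $x$ with
\begin{equation}\label{eq:small}
x\notin F(M),\qquad|x-F(p)|<r,\qquad p\in Z_x\subset B^M_r(p).
\end{equation}
Since $|q(v)|\ge\kappa|v|^2$ on $T_pM$, the function $q(F-F(p))$ has no zero on $\bd B_r^M(p)$ when $r$ is small.
So $Z_x$ misses this sphere for all $x$ close to $F(p)$.
The null cone has real dimension $2n-2>n$, so there are arbitrarily small null vectors $w$ with $x=F(p)+w\notin F(M)$.
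For such $x$, the set $Z_x$ contains $p$ and is connected by Lemma~\ref{lem:connected}.
This proves \eqref{eq:small}.

By Lemma~\ref{lem:connected} and \eqref{eq:small}, each loop based at $p$ is homotopic to a loop in a small geodesic ball.
Hence $M$ is simply connected.

Next choose $x$ and $x'$ as in \eqref{eq:small} for $p$ and $p'$.
Lemma~\ref{lem:transport} gives
\[
d_M(p,p')\le d_M(p,Z_{x'})+r\le C\bigl(|F(p)-F(p')|+2r\bigr)+r.
\]
Letting $r\to0$ proves the distance estimate, and so $F$ is injective.

Finally, suppose that $p'\ne p$ and $p'\in Z_{F(p)}$.
Lemma~\ref{lem:transport} with $y=F(p)$ gives $d_M(p',Z_x)\le Cr$.
Thus $d_M(p',p)\le(C+1)r$ for all small $r$, a contradiction.
\end{proof}

\subsection{Embeddedness and topology}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By \eqref{eq:tangent}, Proposition~\ref{prop:null} applies with $q=Q$ and $\kappa=c$.
So $M$ is simply connected and \eqref{eq:chord-arc} holds.
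Since $M$ is complete, \eqref{eq:chord-arc} implies that $F$ is a proper embedding.

Suppose that a chord $w=F(p)-F(p')\ne0$ has $\kappa:=c-|Q(w)|/|w|^2>0$.
Define
\[
q(z)=Q(z)-\frac{Q(w)}{|w|^4}\Bigl(\sum_jz_j\bar w_j\Bigr)^2.
\]
Then $q(w)=0$ and $|q(z)-Q(z)|\le(c-\kappa)|z|^2$.
By \eqref{eq:tangent}, Proposition~\ref{prop:null} applies to this $q$ and $\kappa$, and gives $q(w)\neq0$.
This contradiction proves \eqref{eq:two-point}.

It remains to identify $M$.
Let $m=\lfloor n/2\rfloor$ and define $\pi\colon\C^n\to\C^m$ by $\pi(z)=(z_{2j-1}+iz_{2j})_{j=1}^m$.
For even $n$, this is the projection used in \cite[Section~4]{LW26b}, up to complex conjugation of the target coordinates' defining null vectors.
Every nonzero real linear functional on $\C^m$ pulls back under $\pi$ to $\RePart Q(w,\cdot)$ for a nonzero null vector $w$.
By Lemma~\ref{lem:transverse} and compactness, $\pi$ maps each $L\in\cK_c$ onto $\C^m$ with a uniformly bounded right inverse.
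Thus $\pi\circ F$ is a submersion, and by completeness line segments have horizontal lifts.
Lifting the segments that issue from one point gives a diffeomorphism $M\cong\C^m\times\Gamma$, where $\Gamma$ is a fiber.
The manifold $\Gamma$ is connected and simply connected, and has dimension $n-2m\le1$.
So it is a point or a line.
\end{proof}

\begin{cor}\label{cor:planes}
Let $L,L'\in\cK_c$.
If $|Q(z-z')|\ge c|z-z'|^2$ for all $z\in L$ and $z'\in L'$, then $L=L'$.
\end{cor}

\begin{proof}
Suppose that $z'\in L'\setminus L$.
Apply Lemma~\ref{lem:transport} with $M=L$, $p=0$, $x=z'$, and $y$ any nonzero null vector of $Q$.
It gives $z\in L$ with $Q(z-z')=0$.
Then $z'=z\in L$, a contradiction.
\end{proof}

\section{\bf Curvature estimate}\label{sec:curv}

\subsection{Ancient solutions with bounded curvature}

\begin{prop}\label{prop:liouville}
Let $F\colon M\times(-\infty,0]\to\C^n$ be a mean curvature flow of complete connected almost isoclinic Lagrangians with $\Lambda\ge c>0$.
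If $|A|$ is bounded, then $A\equiv0$.
\end{prop}

\begin{proof}
Each time slice is proper by Theorem~\ref{thm:structure}, and the speed is bounded, so the flow is proper.

\emph{Step 1: the heat kernel.}
Fix $(p,t)$.
For $s<t$, let $d\nu_s=K(p,t;\cdot,s)\,d\mathrm{vol}_s$, where $K$ is the minimal heat kernel of the evolving induced metric.
It is the increasing limit of the Dirichlet heat kernels of an exhaustion; see \cite[Chapter~24]{C10}.
We have $\nu_s(M)\le1$, and for smooth compactly supported $f$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
f(p,t)=\int f(\cdot,s)\,d\nu_s+\int_s^t\!\!\int(\bd_\tau-\D)f\,d\nu_\tau\,d\tau.
\end{equation}
A cutoff $\chi(|F|^2/R^2)$ has gradient $O(R^{-1})$ and heat operator $O(R^{-2})$.
Hence \eqref{eq:duhamel} extends to all smooth $f$ for which $f$, $\n f$, and $(\bd_\tau-\D)f$ are bounded on $M\times[s,t]$.
Taking $f=1$ shows that $\nu_s$ is a probability measure.
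Taking $f=\log\Lambda$ and using Proposition~\ref{prop:evol} gives
\[
\int_{-\infty}^t\!\int|A|^2\,d\nu_s\,ds\le\frac32\log\frac1c.
\]
In particular, $E(R):=\int_{-\infty}^{-R}\int|A|^2\,d\nu_s\,ds$ tends to zero as $R\to\infty$.
By \eqref{eq:gauss} and \eqref{eq:duhamel}, $\int\Phi(G)\,d\nu_s$ converges as $s\to-\infty$ for every smooth $\Phi$.
Thus $G_*\nu_s$ converges weakly to a probability measure $\mathfrak m$ on $\cK_c$.

\emph{Step 2: the blow-down.}
Let $P_L$ denote orthogonal projection onto $L$, and fix $\xi\in\R^{2n}$.
For large $R$ and $-R^2\le s\le-R$, consider
\[
\psi=\exp\left(\frac{i\pair{\xi,F}}R-\Bigl(1+\frac s{R^2}\Bigr)|P_G\xi|^2\right).
\]
We have $(\bd_s-\D)e^{i\pair{\xi,F}/R}=R^{-2}|P_G\xi|^2e^{i\pair{\xi,F}/R}$, and this term cancels the explicit $s$-derivative in $\psi$.
The remaining terms involve derivatives of $G$, so \eqref{eq:gauss} gives
\[
|(\bd_s-\D)\psi|\le C_\xi\bigl(|A|^2+|A|/R\bigr).
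\]
By \eqref{eq:duhamel} and the Cauchy--Schwarz inequality,
\[
\left|\int\psi\,d\nu_{-R^2}-\int\psi\,d\nu_{-R}\right|\le C_\xi\bigl(E(R)+E(R)^{1/2}\bigr)\longrightarrow0.
\]
Applying \eqref{eq:duhamel} to $1-\cos(\pair{\xi,F-F(p,t)}/R)$, whose heat operator is $O(R^{-2})$, shows that
$\int|e^{i\pair{\xi,F}/R}-1|^2\,d\nu_{-R}\to0$.
Consequently,
\[
\lim_{R\to\infty}\int e^{i\pair{\xi,F}/R}\,d\nu_{-R^2}=\int e^{-|P_L\xi|^2}\,d\mathfrak m(L).
\]
By L\'evy's continuity theorem, $(F/R)_*\nu_{-R^2}$ converges weakly to $\int\gamma_L\,d\mathfrak m(L)$, where $\gamma_L$ is the Gaussian probability measure on $L$ with density $(4\pi)^{-n/2}e^{-|z|^2/4}$.
The support of this limit contains every plane $L\in\supp\mathfrak m$.
Therefore every point $z$ of such a plane satisfies
\begin{equation}\label{eq:approach}
\dist(z,R^{-1}M_{-R^2})\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}

\emph{Step 3: there is only one plane.}
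Let $\mathfrak m'$ be the measure obtained from a second base point, possibly equal to the first.
Take $L\in\supp\mathfrak m$ and $L'\in\supp\mathfrak m'$.
Each $R^{-1}M_{-R^2}$ satisfies \eqref{eq:two-point}.
By \eqref{eq:approach}, the same inequality holds between points of $L$ and points of $L'$, so $L=L'$ by Corollary~\ref{cor:planes}.
Hence there is one plane $L_\infty\in\cK_c$ such that
\begin{equation}\label{eq:dirac}
\mathfrak m=\delta_{L_\infty}\quad\text{for every base point }(p,t).
\end{equation}

\emph{Step 4: moving the reference plane.}
We use a continuation in the spirit of the iteration of convex functions by Jost, Xin, and Yang \cite{JXY12}.
Let $e^{i\theta_j}u_j$ be a basis of $L_\infty$ with angles in an interval of length less than $\pi/2$.
Define $U_\tau\in U(n)$ by $U_\tau u_j=e^{-i\tau\theta_j}u_j$ for $0\le\tau\le1$.
The plane $U_\tau L_\infty$ has angles $(1-\tau)\theta_j$.
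So it belongs to $\cK_c$, and $\Lambda(U_1L_\infty)=1$.

Let $\mathcal G$ be the closure of the Gauss image of the whole flow.
Let $I$ be the set of $\tau\in[0,1]$ for which all planes of $U_\tau\mathcal G$ are almost isoclinic.
It contains $0$, and it is open because $\mathcal G$ is compact.
For $\tau\in I$, Proposition~\ref{prop:evol} applies to the flow $U_\tau F$, which has the same induced metrics as $F$.
Apply \eqref{eq:duhamel} to $\log\Lambda(U_\tau G)$ and let $s\to-\infty$.
By \eqref{eq:dirac},
\begin{equation}\label{eq:improve}
\Lambda(U_\tau G(p,t))\ge\Lambda(U_\tau L_\infty)\ge c\qquad\text{for all }(p,t).
\end{equation}
Thus $U_\tau\mathcal G\subseteq\cK_c$ for every $\tau\in I$.
Since $\cK_c$ is compact, $I$ is closed, and so $I=[0,1]$.
For $\tau=1$, \eqref{eq:improve} gives $\Lambda(U_1G)\equiv1$.
Proposition~\ref{prop:evol} now forces $A\equiv0$.
\end{proof}

\subsection{Interior estimate}

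Although Theorem~\ref{thm:structure} is global, it has a local consequence, because blow-up limits are complete.

\begin{prop}\label{prop:interior}
There are constants $C_k=C_k(n,c)$ with the following property.
Let $F\colon M\times[0,T]\to\C^n$ be a mean curvature flow of almost isoclinic Lagrangians with $\Lambda\ge c$ that is proper in $B_R(x_0)$.
Then
\[
|\n^kA|\le C_k\min\{R,\sqrt t\}^{-k-1}\qquad\text{on }F^{-1}(B_{R/2}(x_0)).
\]
If also $|A|\le1/R$ in $B_R(x_0)$ at $t=0$, then $|A|\le C_0/R$ on $F^{-1}(B_{R/2}(x_0))$.
\end{prop}

\begin{proof}
By scaling, translation, and (S1), it suffices to bound $|A|(p,T)$ by a constant $C(n,c)$ when $F(p,T)=0$, the flow is proper in $B_2$, and one of the following holds:
\begin{enumerate}
\item[(a)] $T=1$;
\item[(b)] $T\le1$, and $|A|\le1$ in $B_1$ at $t=0$.
\end{enumerate}
Put $w=\min\{1-|F|,\sqrt t\}$ in case (a) and $w=1-|F|$ in case (b).
We bound the maximum of $w|A|$ on the compact set $\{|F|\le1\}$.

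Suppose that this maximum tends to infinity along a sequence of flows.
Let it be attained at $(p_j,t_j)$, where $w=w_j$ and $|A|=\lambda_j$.
We have $w\ge w_j/2$, and hence $|A|\le2\lambda_j$, wherever $|F-F(p_j,t_j)|\le w_j/2$ and $t_j-w_j^2/4\le t\le t_j$.
Rescale parabolically by $\lambda_j$ about this point.
The new flows have $|A|=1$ at the base point and $|A|\le2$ in $\overline B_{R_j}$ on $[-T_j,0]$, where
\[
R_j=\lambda_jw_j/2\to\infty,\qquad T_j=\min\{\lambda_j^2t_j,R_j^2\}.
\]
If $T_j\to\infty$ along a subsequence, then (S2) produces a limit that contradicts Proposition~\ref{prop:liouville}.

Otherwise $T_j$ is bounded.
Then we are in case (b), and $|A|\le\lambda_j^{-1}$ at time $-T_j$.
Here $\heat|A|^2\le K|A|^2$ with $K=K(n)$, so the maximum principle on $\{|F|\le R_j\}$ gives
\[
e^{-K(t+T_j)}|A|^2\le\lambda_j^{-2}+4R_j^{-2}\bigl(|F|^2+2n(t+T_j)\bigr).
\]
At the base point, the right side tends to zero and the left side does not.
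This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ancient}]
Apply Proposition~\ref{prop:interior} on time intervals of length $R^2$ and let $R\to\infty$.
This gives $A\equiv0$.
\end{proof}

\section{\bf Long-time existence and uniqueness}\label{sec:exist}

\subsection{Local solutions}

We first solve the flow for a definite time on an incomplete Lagrangian, without prescribing its behavior near the boundary.

\begin{lemma}\label{lem:local}
For each sequence $(b_k)_{k\ge0}$ there are $\eps_0,B>0$, depending only on $n$ and $(b_k)$, such that the following holds.
Let $F\colon U\to\C^n$ be a Lagrangian immersion with $|\n^kA|\le b_k$ for all $k$.
Let $U'\subset U$ be an open set whose closed intrinsic $1$-neighborhood in $U$ is compact.
Then there is a Lagrangian mean curvature flow on $U'\times[0,\eps_0]$ that starts from $F|_{U'}$ and satisfies $|A|+|\n A|\le B$.
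\end{lemma}

\begin{proof}
Write $\omega=\pair{J\cdot,\cdot}$ and $h(X,Y,Z)=\pair{A(X,Y),JZ}$.
Both $h$ and $\n h$ are totally symmetric.
For a $C^1$-small tangent field $\xi$, set
\[
F^\xi=F+J\xi,\qquad\sigma=\pair{\xi,\cdot}-\tfrac12h(\xi,\xi,\cdot).
\]
Near zero, $\xi\mapsto\sigma$ is invertible on each fiber, so we may regard $\xi$ as a function of the one-form $\sigma$.
Let $h_\xi$ be the endomorphism associated with $h(\xi,\cdot,\cdot)$.
Then $dF^\xi(X)=(I-h_\xi)X+J\n_X\xi$.
For a time-dependent $\xi$, it follows that
\[
(F^\xi)^*\omega=-d\sigma,\qquad\omega(\bd_tF^\xi,dF^\xi(\cdot))=-\bd_t\sigma.
\]
If $\sigma$ is closed, then $F^\xi$ is Lagrangian, and its angle is
\[
\theta^\xi=\theta+\arg\det(I-h_\xi+i\n\xi)=\theta+\operatorname{div}\sigma+\mathcal N(\sigma,\n\sigma).
\]
Here $\mathcal N$ is smooth, has coefficients depending on $h$ and $\n h$, and vanishes to second order at zero.
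Since $\omega(H,\cdot)=-d\theta^\xi$ on $F^\xi$, the normal velocity equals $H$ exactly when $\bd_t\sigma=d\theta^\xi$.
The closed form $d\theta$ is globally defined and is controlled by $A$.
With $\sigma=t\,d\theta+dv$, it suffices to solve
\begin{equation}\label{eq:scalar}
\heat v=\mathcal R(v):=t\D\theta+\mathcal N(t\,d\theta+dv,\ t\n^2\theta+\n^2v),\qquad v(\cdot,0)=0,
\end{equation}
near $U'$.
In this equation $\D$ and $\n$ refer to the fixed metric induced by $F$.

Let $V_r$ be the closed $r$-neighborhood of $U'$.
The curvature bounds provide graph charts of a definite size around points of $V_{3/4}$, with uniform bounds on all derivatives.
We measure H\"older norms in these charts.
Choose a cutoff $\chi$ with uniformly bounded derivatives that equals $1$ on $V_{1/4}$ and is supported in $V_{1/2}$.
Choose also a smooth relatively compact domain $\Omega\supset V_1$.

Let $\eps\le1$, and let $\|\cdot\|$ be the parabolic $C^{1/2,1/4}$ norm on $\Omega\times[0,\eps]$.
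For $f$ supported in $V_{1/2}\times[0,\eps]$, let $\mathcal Sf$ solve $\heat v=f$ with zero data on the parabolic boundary.
The maximum principle gives $|\mathcal Sf|\le\sup|f|$.
Interior Schauder estimates, up to the initial time, then bound the $C^{5/2,5/4}$ norm of $\mathcal Sf$ on $V_{3/4}\times[0,\eps]$ by $C\|f\|$.
The constant is independent of $\Omega$ and $\eps$.
For small $\eps$ and $\|f\|,\|\tilde f\|\le\eps^{1/2}$, we obtain
\[
\|\chi\mathcal R(\mathcal Sf)\|\le C(\eps^{3/4}+\eps),\qquad
\|\chi\mathcal R(\mathcal Sf)-\chi\mathcal R(\mathcal S\tilde f)\|\le C\eps^{1/2}\|f-\tilde f\|.
\]
Thus, for a definite small $\eps$, the map $f\mapsto\chi\mathcal R(\mathcal Sf)$ has a fixed point.
The function $v=\mathcal Sf$ solves \eqref{eq:scalar} on $V_{1/4}$, where the equation is uniformly parabolic because $\sigma$ is $C^1$-small.
Differentiating the equation and applying Schauder estimates bounds every derivative of $v$ on $V_{1/8}\times[0,\eps]$.

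In particular, the tangential velocity of $F^\xi$ is bounded.
We remove it by solving an ordinary differential equation.
Trajectories that start in $U'$ stay in $V_{1/8}$ for a definite time $\eps_0$, which gives the required flow.
\end{proof}

\subsection{Existence}

As in \cite{H16,ST21}, we repeatedly extend a local solution on a slightly smaller domain and then restore its estimates.

\begin{proof}[Proof of Theorem~\ref{thm:flow}: existence]
By Theorem~\ref{thm:structure}, the sets $U_r=F_0^{-1}(B_r)$ are relatively compact.
Let $a_k=C_k(n,c/4)$ be the constants of Proposition~\ref{prop:interior}, and put $D=2\sqrt n\,a_0$.
Choose $K_0\ge\sqrt{4n}$ with $(1-2n/K_0^2)^{n^2}\ge1/2$.

An \emph{$(r,t)$-flow} is an almost isoclinic Lagrangian mean curvature flow on $U_r\times[0,t]$ that starts from $F_0$ and satisfies
\[
\Lambda\ge c/2,\qquad|\n^kA|(\cdot,s)\le a_ks^{-(k+1)/2}\quad(k\ge0,\ 0<s\le t).
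\]
Integrating $|H|\le\sqrt n|A|$ shows that such a flow satisfies
\begin{equation}\label{eq:move}
|F(\cdot,s)-F(\cdot,s')|\le D\,|\sqrt s-\sqrt{s'}|.
\end{equation}

\emph{Step 1: restoring the estimates.}
Suppose that an almost isoclinic flow on $U_r\times[0,t]$ starts from $F_0$ and satisfies
\begin{equation}\label{eq:weak}
\Lambda\ge c/4,\qquad|F(\cdot,s)-F_0|\le(D+1)\sqrt s.
\end{equation}
We claim that it restricts to an $(r-K_1\sqrt t,t)$-flow, where $K_1=K_0+2D+3$.
Let $p\in U_{r-K_1\sqrt t}$ and $0<s\le t$.
By \eqref{eq:weak}, the preimage of the ball of radius $K_0\sqrt s$ about $F(p,s)$ lies in $U_{r-\sqrt t}\times[0,t]$.
So the flow is proper in this ball.
Lemma~\ref{lem:max}(1) gives $\Lambda(p,s)\ge c/2$, and Proposition~\ref{prop:interior} gives the bounds on $\n^kA(p,s)$.

\emph{Step 2: extending the flow.}
We claim that there are $\eps\in(0,1]$ and $K\ge K_1$, depending only on $n$ and $c$, such that an $(r,t)$-flow gives rise to an $(r-K\sqrt t,(1+\eps)t)$-flow.
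By scaling, assume $t=1$, and let $U'=U_{r-2D-2}$.
By \eqref{eq:move}, the closed $1$-neighborhood of $U'$ in the time-one metric lies in $\{|F_0|\le r-1\}$, so it is compact.
Lemma~\ref{lem:local}, with $b_k=a_k$, continues the flow on $U'$ past time $1$.
The continuation is smooth across time $1$, since the equation determines all time derivatives there.
On the new time interval, $|\bd_tF|$ and $|\bd_tG|$ are bounded in terms of $n$ and $c$.
Also, $\cK_{c/4}$ is a neighborhood of $\cK_{c/2}$ in the Lagrangian Grassmannian.
Hence \eqref{eq:weak} holds on $U'\times[0,1+\eps]$ for a definite $\eps$.
Step~1 proves the claim with $K=2D+2+\sqrt2K_1$.

\emph{Step 3: iteration.}
Fix $R>0$ and $T\ge1$.
Apply Lemma~\ref{lem:local} to $F_0$ with $U=U_{R+2}$ and $U'=U_R$.
It gives a flow satisfying \eqref{eq:weak} on $U_R\times[0,t_1]$ for some $t_1\in(0,1]$, which may depend on $R$.
Apply Step~1, and then apply Step~2 until the time reaches $T$.
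The successive times form a geometric progression bounded by $2T$.
The total loss of radius is therefore at most $K'\sqrt T$, where $K'=K'(n,c)$ does not depend on $t_1$.
Since $R$ is arbitrary, there is a $(j,j)$-flow $F_j$ for every positive integer $j$.

\emph{Step 4: the limit.}
By \eqref{eq:move}, on any fixed time interval the flows $F_j$ are eventually proper in any fixed ball.
Apply the last assertion of Proposition~\ref{prop:interior} on sufficiently small balls, and then apply (S1).
This bounds all derivatives of the curvature of $F_j$ on each compact subset of $M\times[0,\infty)$, uniformly for large $j$.
Integrating the evolution equations of the metric and the connection from $t=0$ then bounds all derivatives of $F_j$ in fixed coordinate charts, and keeps the metrics locally uniformly equivalent to the initial one.

A subsequence converges smoothly to a Lagrangian flow $F$ on $M\times[0,\infty)$.
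It satisfies $\Lambda\ge c/2$, \eqref{eq:decay}, and \eqref{eq:move}, and so it is proper.
Letting $R\to\infty$ in Lemma~\ref{lem:max}(1) gives $\Lambda\ge c$.
Each $M_t$ is embedded by Theorem~\ref{thm:structure}.
\end{proof}

\subsection{Uniqueness}

Uniqueness results for noncompact flows under other hypotheses appear in \cite{CY07,LM17}.
Our proof combines the distance computation of Ambrosio and Soner \cite{AS96} with a barrier modeled on the local maximum principle of Lee and Tam \cite{LT22}.
Compare \cite{L25} for Ricci flow.

\begin{proof}[Proof of Theorem~\ref{thm:flow}: uniqueness]
Let $F$ be the flow just constructed, and let $F'$ be a proper flow on $M\times[0,T]$ starting from $F_0$.

\emph{Step 1: the distance to $M_t$.}
Let $x,y\in M_t$ and join them by a shortest geodesic.
By \eqref{eq:decay} and \eqref{eq:chord-arc},
\[
\dist(y-x,T_xM_t)\le\tfrac12a_0C_*^2t^{-1/2}|y-x|^2.
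\]
By Federer's criterion \cite[Theorem~4.18]{F59}, every point at distance less than $2\delta\sqrt t$ from $M_t$ has a unique nearest point on $M_t$, where $\delta=(2a_0C_*^2)^{-1}$.
Thus $\rho(x,t)=\dist(x,M_t)^2$ is smooth on $\{\rho<\delta^2t\}$.

At a point of this set, write $x=y+\xi$ with $y\in M_t$ the nearest point.
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\pair{A(\cdot,\cdot),\xi}$ at $y$, so that $|\mu_i|\le1/2$.
Then $\bd_t(\rho/2)=-\sum\mu_i$.
The Euclidean Hessian of $\rho/2$ has the eigenvalue $1$ with multiplicity $n$, and its other eigenvalues are $-\mu_i/(1-\mu_i)<1$.
Its trace on any $n$-plane is at least the sum of these last $n$ eigenvalues.

From now on, regard $\rho$ as the function $\rho(F'(p,t),t)$, and let $\n$ and $\D$ refer to $F'$.
Fix an integer $m\ge4a_0^2$.
Wherever $\rho<\delta^2t$, we have shown that
\begin{equation}\label{eq:rho}
\heat\rho\le2\sum_i\frac{\mu_i^2}{1-\mu_i}\le\frac mt\rho.
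\end{equation}
Moreover, $F$ and $F'$ have the same Taylor series in $t$ at $t=0$.
So on compact sets,
\begin{equation}\label{eq:flat}
\rho\le|F-F'|^2=O(t^k)\qquad\text{for every }k.
\end{equation}
Call $(p,t)$ \emph{bad} if $t>0$ and $\rho(p,t)\ge\delta^2t$.

\emph{Step 2: a barrier.}
Suppose that there is no bad point with $|F'-x_0|<R$ and $t\le s$.
Put $\phi=R^2-|F'-x_0|^2-2nt$ and $b=16m(2m+1)$.
We claim that
\begin{equation}\label{eq:barrier}
\rho\le W:=\delta^2t\left(\frac{bR^2t}{\phi^2}\right)^m\qquad\text{on }\{\phi>0,\ 0<t\le s\}.
\end{equation}
This region is relatively compact.
By \eqref{eq:flat}, $\rho/W$ tends to zero as $t\to0$ or $\phi\to0$.
So if \eqref{eq:barrier} fails, then $\rho/W$ attains a maximum $\lambda>1$.
At that point $W<\rho<\delta^2t$, and hence $bR^2t<\phi^2$.
Since $\heat\phi=0$ and $|\n\phi|\le2R$, at that point we have
\[
\frac{\heat W}{W}=\frac{m+1}t-2m(2m+1)\frac{|\n\phi|^2}{\phi^2}\ge\frac{m+1/2}{t}.
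\]
With \eqref{eq:rho}, this gives $\heat(\rho-\lambda W)\le-\rho/(2t)<0$ at a maximum of $\rho-\lambda W$, which is impossible.

\emph{Step 3: there are no bad points.}
Fix $\eta\in(0,1)$ with $\sqrt{2n\eta}+D\eta<\delta/2$, and fix $K$ with $K^2\ge\max\{4n,16b\}$.
Let $(p,t)$ be bad, and put $x_0=F'(p,t)$ and $s=(1-\eta)t$.
We claim that there is a bad point with $|F'-x_0|<K\sqrt t$ at a time at most $s$.

Since $F'$ is proper, the minimum over $M$ of $|F'(\cdot,\tau)-x_0|^2+2n\tau$ is nondecreasing in $\tau$.
So there is $p_1$ with $|F'(p_1,s)-x_0|^2\le2n\eta t$.
If the claim fails, then \eqref{eq:barrier} holds with $R=K\sqrt t$.
At $(p_1,s)$ we have $\phi\ge(K^2-2n)t\ge K^2t/2$, so
\[
\rho(p_1,s)\le\delta^2t\,(4b/K^2)^m\le\delta^2t/4.
\]
Together with \eqref{eq:move}, this yields
\[
\dist(x_0,M_t)\le\bigl(\sqrt{2n\eta}+\delta/2+D\eta\bigr)\sqrt t<\delta\sqrt t.
\]
This contradicts the choice of $(p,t)$ and proves the claim.

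By iterating the claim, a single bad point produces a sequence of bad points whose times tend to zero geometrically and whose images remain bounded.
By properness they lie in a compact set, contrary to \eqref{eq:flat}.
Hence there are no bad points, and letting $R\to\infty$ in \eqref{eq:barrier} gives $\rho\equiv0$.

Therefore $F'(\cdot,t)=F(\psi_t(\cdot),t)$ for a smooth family of local diffeomorphisms $\psi_t$ with $\psi_0=\mathrm{id}$.
Both maps move with velocity $H$, so $\bd_t\psi_t=0$ and $F'=F$.
\end{proof}

\section{\bf Convergence}\label{sec:conv}

We use the solution $\beta+2t\theta$ of the heat equation that appears in work of Neves \cite{N07} and Neves--Tian \cite{NT13}.
The estimate \eqref{eq:chord-arc} controls its growth even when $\theta$ is unbounded.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
For $t\ge1$, the submanifolds $N_t$ meet a fixed ball and satisfy $|\n^kA|\le a_k$ and \eqref{eq:chord-arc}.
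Hence every sequence $t_j\to\infty$ has a subsequence along which $N_t$ converges locally smoothly, with multiplicity one, to a properly embedded Lagrangian with tangent planes in $\cK_c$.

Since $M$ is simply connected, $\theta$ is globally defined on $M\times[0,\infty)$.
Fix $o\in M$, and let $\beta_0$ satisfy $d\beta_0=\pair{JF_0,dF_0}$ and $\beta_0(o)=0$.
Define
\[
\beta=\beta_0+\int_0^t\bigl(\pair{JF,H}-2\theta\bigr)\,ds,\qquad f=\beta+2t\theta.
\]
From $\bd_t\pair{JF,dF}=d(\pair{JF,H}-2\theta)$ we get $d\beta=\pair{JF,dF}$, and then $\D\beta=\pair{JF,H}$.
Thus
\begin{equation}\label{eq:f}
\heat f=0,\qquad\n f=J(F^\perp-2tH),\qquad f(\cdot,0)=\beta_0.
\end{equation}
In particular, $|\n f|\le|F|+C\sqrt t$.
Integrating along shortest geodesics from $o$ and using \eqref{eq:chord-arc}, we find $|f|\le C_T(1+|F|^2)$ for $t\le T$.
So Lemma~\ref{lem:max}(2) applies to $\pm f$.

By \eqref{eq:decay}, the flow has bounded geometry at scale $\sqrt t$ on $[t/2,t]$.
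The interior gradient estimate for the heat equation and \eqref{eq:f} therefore give
\begin{equation}\label{eq:defect}
\sup_{N_t\cap B_R}|x^\perp-2H|\le\frac Ct\sup\bigl\{|f(p,s)|:\ t/2\le s\le t,\ |F(p,s)|\le(R+C)\sqrt t\bigr\}.
\end{equation}

(1) The limit $\cC$ is a cone.
We first show that $\beta_0=o(|F_0|^2)$ at infinity.
Define $b_R$ on $R^{-1}M$ by $b_R(F_0/R)=\beta_0/R^2$.
Integrating $db_R=\pair{Jx,dx}$ along a shortest geodesic and using \eqref{eq:chord-arc}, we obtain
\begin{equation}\label{eq:b}
|b_R(y)-b_R(x)-\pair{Jx,y-x}|\le C_*^2|y-x|^2\qquad(x,y\in R^{-1}M).
\end{equation}
Let $R_j=|F_0(p_j)|\to\infty$.
After passing to a subsequence, $x_j=F_0(p_j)/R_j$ converges to a unit vector $x\in\cC$.
Fix an integer $k\ge1$.
Approximate the points $0,x/k,2x/k,\dots,x$ of $\cC$ by points of $R_j^{-1}M$, starting with $F_0(o)/R_j$ and ending with $x_j$.
Summing \eqref{eq:b} over consecutive points and using $\pair{Jx,x}=0$ gives $\limsup_j|b_{R_j}(x_j)|\le C_*^2/k$.
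Since $k$ is arbitrary, $\beta_0=o(|F_0|^2)$.

By Lemma~\ref{lem:max}(2), for every $\eps>0$ we now have
\[
|f|\le\eps(|F|^2+2nt)+C_\eps.
\]
So the right side of \eqref{eq:defect} tends to zero, and every subsequential limit of $N_t$ satisfies the self-expander equation $H=x^\perp/2$.
By \eqref{eq:move}, $N_t$ is within Hausdorff distance $D$ of $t^{-1/2}M$.
Hence each limit is within distance $D$ of $\cC$.

Suppose that $\cC$ is an $n$-plane, and let $\ell$ be a real linear function vanishing on it.
Then $\ell(F_0)=o(|F_0|)$.
The function $\ell(F)$ solves the heat equation, and $(1+|F|^2+2nt)^{1/2}$ is a supersolution.
Thus $|\ell(F)|\le\eps(1+|F|^2+2nt)^{1/2}+C_\eps$ for every $\eps>0$.
Every subsequential limit of $N_t$ therefore lies in $\cC$, and so equals $\cC$.

(2) We may assume $1\le\gamma<2$.
Since $|d\beta_0|=|F_0^\perp|$, the estimate \eqref{eq:chord-arc} gives $|\beta_0|\le C(1+|F_0|^2)^{\gamma/2}$.
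The function $(1+|F|^2+2nt)^{\gamma/2}$ is a supersolution, so $|f|$ is bounded by a multiple of it.
By \eqref{eq:defect},
\[
|x^\perp-2H|\le C_R\,t^{\gamma/2-1}\qquad\text{on }N_t\cap B_R.
\]
Hence all subsequential limits are self-expanders.
The normal velocity of $N_t$ is $(H-x^\perp/2)/t$, which is $O(t^{\gamma/2-2})$ on $B_R$ and thus integrable in $t$.
For fixed $y\in\C^n$, the function $t\mapsto\dist(y,N_t)$ is locally Lipschitz.
Almost everywhere, its derivative is bounded by the normal speed at a nearest point, and that point lies in a fixed ball.
So $\dist(y,N_t)$ converges for every $y$, and the subsequential limit is unique.

(3) On the end of $M$, write $F_0=x+u(x)$ with $x\in\cC$ and $r=|x|$.
The vector $x+r\bd_ru$ is tangent to $M$, so $F_0^\perp=(u-r\bd_ru)^\perp=O(r^{\gamma-1})$.
Also $R^{-1}M\to\cC$ locally in the Hausdorff sense, and smoothly away from the origin.
This verifies the hypotheses of (1) and (2).
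It also shows that $\cC\setminus\{0\}$ has tangent planes in $\cK_c$ and that $\cC$ satisfies \eqref{eq:two-point}.

If $\cC$ is minimal, then Proposition~\ref{prop:evol} gives $\D\log\Lambda\le-\frac23|A|^2$ on $\cC\setminus\{0\}$.
Since $\Lambda$ is constant along rays, integration over the link gives $A=0$.
So $\cC$ is a finite union of planes, as in \cite[Lemma~6.1]{LW26a}.
By Corollary~\ref{cor:planes} there is only one plane, and (1) gives $N_t\to\cC$.
\end{proof}

\end{document}
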